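\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sh}{\mathrm S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and conventions}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf Lie's linearization problem for systems\\ of ordinary differential equations\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We determine which normal systems of ordinary differential equations are mapped to linear systems by point transformations,
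for any number~$n$ of equations and any orders $2\leqslant r_1\leqslant\dots\leqslant r_n$.
The linear system is not prescribed, and no classification of linear systems is used.
A system is proved to be linearizable if and only if the nonlinear terms of its Taylor expansions about generic solutions
can be removed up to an explicit degree that depends only on~$r_1$ and~$r_n$.
This reduces the problem to the compatibility of a linear system of ordinary differential equations.
For $r_n\leqslant2r_1-2$, in particular for all systems of equations of the same order,
we obtain explicit tests consisting of finitely many differential identities.
For second-order systems, the test is expressed in terms of the projective Weyl tensor.
If $r_n\geqslant2r_1-1$, then a limit of linearizable systems need not be linearizable, and no test by identities exists.
}\par\vspace{6mm}

\noindent{\small\emph{Keywords}:
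linearization problem, systems of ordinary differential equations, point transformation, Lie symmetry,
systems of mixed order, projective structure}

\section{Introduction}

The question of whether a given differential equation is a linear equation written in other variables goes back to Lie.
He answered it for single second-order equations in~1883~\cite{Lie}.
In the form given to it by Tresse, the answer is the following.

\begin{theorem}[Lie]\label{thm:Lie}
An equation $x_{tt}=F(t,x,p)$ with $p=x_t$ is linearizable by a point transformation if and only if
\[
F_{pppp}=0,\quad \D^2F_{pp}-4\D F_{xp}-F_p\D F_{pp}+4F_pF_{xp}-3F_xF_{pp}+6F_{xx}=0,
\]
where $\D=\p_t+p\p_x+F\p_p$.
\end{theorem}

For single equations of orders three and four, similar tests were found in~\cite{IM} and~\cite{IMS}.
Order five was treated for fibre-preserving transformations in~\cite{SP}.
For single equations of any order, there are a criterion in terms of Lie symmetries~\cite{ML}
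and algorithms based on this criterion or on nonlinear differential elimination~\cite{Lya,LGM}.

Most results on systems concern equivalence to the elementary system $\dd^rx/\dd t^r=0$,
see \cite{Fels,MQ,Mer} for $r=2$, \cite{Med} for $r=3$ and~\cite{DM} for $r\geqslant4$.
This is a small part of the linearization problem since the equivalence classes of linear systems depend on arbitrary functions.
Mahomed and Qadir~\cite{MQ} asked for criteria that cover the other linear systems.
Bagderina~\cite{Bag} gave such a criterion for two second-order equations,
and a branch-by-branch study of the same case by Cartan's method has recently been started in~\cite{RAAM}.
To our knowledge, general linearization tests have been known neither for three or more second-order equations
nor for systems of higher or mixed order.

Boyko, Lokaziuk and Popovych~\cite{BLP} described the admissible transformations between linear systems of $n$ second-order equations
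and the structure of their Lie symmetries, naming the linearization problem among their motivations.
Their results indicate that the group classification of these systems for general~$n$ is a wild problem.
One can therefore hardly hope to solve the linearization problem by going through a list of linear models.

In this paper, we solve it without such a list. We consider normal systems
\begin{gather}\label{eq:System}
x^a_{r_a}=F^a\big(t,\ x^b_j\colon\ j<r_b,\ j\leqslant r_a\big),\quad a=1,\dots,n,\qquad 2\leqslant r_1\leqslant\dots\leqslant r_n,
\end{gather}
where $x^b_j$ is the $j$th derivative of~$x^b$ with respect to~$t$.
The restriction $j\leqslant r_a$ is void if the orders coincide.
Near a generic point, any normal system can be re-solved so as to satisfy it, possibly with other orders,
by selecting independent derivatives from the lowest order upwards.
Thus we only exclude systems that contain first-order equations after this re-solving. Put
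\[
m:=\left\lfloor\frac{r_n-1}{r_1-1}\right\rfloor\quad\mbox{if}\quad r_n>2,\qquad m:=2\quad\mbox{if}\quad r_n=2.
\]
We obtain three main results.
\begin{itemize}\itemsep=0ex
\item
A system~\eqref{eq:System} is linearizable if and only if the terms of degrees $2,\dots,m+2$
can be removed from its expansions about generic solutions.
This can be checked by differentiations and arithmetic operations (Theorem~\ref{thm:General}).
\item
If $r_n\leqslant2r_1-2$, then linearizability is equivalent to finitely many explicit identities for~$F$
(Theorems~\ref{thm:Higher} and~\ref{thm:Second}).
This extends Theorem~\ref{thm:Lie} to $n$ equations of order~$r$ for all~$n$ and all $r\geqslant2$.
\item
For all other tuples of orders, no test by identities exists (Theorem~\ref{thm:Dichotomy}).
\end{itemize}

Several known ideas are used.
The study of a nonlinear system through its linearizations along solutions underlies Doubrov's generalized Wilczynski invariants~\cite{Dou}.
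We need the linearization lemma for Euler-like vector fields of Bursztyn, Lima and Meinrenken~\cite{BLM}.
The passage from finite-order to exact linearizability is modelled on Guillemin's theorem on $G$-structures of finite type~\cite{Gui}.
The number~$m$ bounds the degree of polynomial symmetries of linear systems.
For elementary systems of mixed order, such symmetries were studied by Doubrov and Zelenko~\cite{DZ}.

The material is arranged in the following way.
In Section~\ref{sec:Euler}, linearizability is reduced to the existence of one special Lie symmetry.
Section~\ref{sec:Variational} contains two lemmas on the determining equations for symmetries of linear systems.
They are used in Section~\ref{sec:General} to prove the general criterion.
The explicit tests for higher-order and second-order systems are derived in Sections~\ref{sec:Higher} and~\ref{sec:Second}.
In Section~\ref{sec:Limits}, we construct nonlinearizable limits of linearizable systems.
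The results are combined in Section~\ref{sec:Conclusion}.

\begin{notation}
The base field~$\mathbb F$ is $\mathbb R$ or~$\mathbb C$.
All objects are analytic or, for $\mathbb F=\mathbb R$, they may all be taken smooth.
The indices $a$, $b$, $c$ run from~1 to~$n$.
Repeated indices are summed over, except for those occurring in the orders~$r_a$.
The identity matrix is denoted by~$E$.

The domain~$\Omega$ of~$F$ is an open set in the space with the coordinates $t$ and~$x^a_j$, $j<r_a$.
By~$\D$ we denote the total derivative with respect to~$t$ in view of the system, which is a vector field on~$\Omega$.
Solutions are identified with its integral curves, and $\gamma_z$ is the solution through $z\in\Omega$.
A \emph{differential polynomial in~$F$} is a polynomial in the coordinates on~$\Omega$, the functions~$F^a$ and their partial derivatives.

The system is \emph{linearizable at~$z$} if a local point transformation $\tilde t=T(t,x)$, $\tilde x=X(t,x)$ with $\D T(z)\ne0$
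maps it, near~$z$, to a normal linear system.
Such points form an open set.
As usual in the local theory, we call the system \emph{linearizable} if this set is dense in~$\Omega$.
\end{notation}

\section{Linearizability and Euler-like symmetries}\label{sec:Euler}

The \emph{characteristic} of a vector field $Y=\xi(t,x)\p_t+\eta^a(t,x)\p_{x^a}$ is the tuple $Q=\eta-\xi x_1$.
Locally, the characteristics are singled out among the $n$-tuples of functions on~$\Omega$ by the equations
\begin{gather}\label{eq:Char}
\frac{\p Q^a}{\p x^b_j}=0,\ \ j\geqslant2,\qquad
\frac{\p Q^a}{\p x^b_1}-\frac{\delta^a_b}n\frac{\p Q^c}{\p x^c_1}=0,\qquad
\frac{\p^2Q^a}{\p x^b_1\p x^c_1}=0.
\end{gather}
The field~$Y$ is a Lie symmetry of~\eqref{eq:System} if and only if $\ell Q=0$, where
\[
(\ell Q)^a:=\D^{r_a}Q^a-\frac{\p F^a}{\p x^b_j}\D^jQ^b.
\]

Fix a solution~$\gamma$ defined on an interval or a disc~$\mathcal I$, and set $y=x-\gamma(t)$.
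The symbol~$O_k$ stands for a function whose Taylor series in the variables~$y^a_j$ at the origin has no terms of degree less than~$k$, for each $t\in\mathcal I$.
The system has the expansion
\begin{gather}\label{eq:Expansion}
y^a_{r_a}=F^a_{(1)}+F^a_{(2)}+F^a_{(3)}+\cdots,
\end{gather}
where $F_{(k)}$ is homogeneous of degree~$k$ in the~$y^b_j$, with coefficients depending on~$t$.
We call $y^a_{r_a}=F^a_{(1)}$ the \emph{variational system} along~$\gamma$.
The operators~$\D$ and~$\ell$ map $O_k$ to~$O_k$.

\begin{definition}
A point transformation is \emph{adapted} to~$\gamma$ if it has the form $\tilde t=t+O_1$, $\tilde y=y+O_2$.
The system is \emph{linearizable up to degree~$k$ along~$\gamma$} if an adapted transformation removes $F_{(2)}$, \dots, $F_{(k)}$ from~\eqref{eq:Expansion}.
It is so \emph{at~$z$} if this holds along an arc of~$\gamma_z$ containing~$z$.
A vector field is \emph{Euler-like} along~$\gamma$ if its characteristic is $y+O_2$.
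\end{definition}

We need three elementary facts on these notions.

1. \emph{An adapted transformation preserves the form~\eqref{eq:System} and the variational system.}
Indeed, the restriction $j\leqslant r_a$ implies by induction that, on the system, every derivative of order~$j$
is a function of~$t$ and the coordinates on~$\Omega$ of orders at most~$j$.
The same is then true for $\tilde y_j=y_j+O_2$.
Hence, for each~$j$, the variables $\tilde t$ and $\tilde y^b_i$ with $i\leqslant j$, $i<r_b$
are obtained from the corresponding old variables by a locally invertible change, and the claim follows.

2. \emph{Being Euler-like does not depend on coordinates.}
In the variables $(t,y)$, it means that $\xi=O_1$ and $\eta=y+O_2$.
In other words, the field vanishes on the graph of~$\gamma$, and its linear part induces the identity on the normal bundle of this graph.

3. \emph{The condition $\ell Q=O_k$ is preserved by point transformations between systems of the form~\eqref{eq:System}.}
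Indeed, $\Omega$ is embedded in the jet space of order~$r_n$ as the submanifold defined by the equations~\eqref{eq:System}
and their total derivatives of orders $i\leqslant r_n-r_a$.
The prolongation of~$Y$ maps these defining functions to functions equal to $\D^i(\ell Q)^a$ on~$\Omega$.
Thus $\ell Q=O_k$ if and only if it maps every function vanishing on~$\Omega$ to a function whose restriction to~$\Omega$ is~$O_k$.

\begin{lemma}\label{lem:Euler}
(i) A system is linearizable up to degree~$k$ along~$\gamma$ if and only if
there is an Euler-like vector field along~$\gamma$ with $\ell Q=O_{k+1}$.

(ii) A system is linearizable at~$z$ if and only if, near~$z$, it has a Lie symmetry that is Euler-like along~$\gamma_z$.
In this case, an adapted transformation maps it to its variational system.
\end{lemma}

\begin{proof}
Every Euler-like field~$Y$ is reduced to $I:=y^a\p_{y^a}$ by an adapted transformation \cite[Lemma~2.4]{BLM}.
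We recall the argument, which also works in the analytic case. The fields
\[
Y^s:=\xi(t,sy)\p_t+s^{-1}\eta^a(t,sy)\p_{y^a},\qquad Z^s:=s^{-1}(Y^s-I)
\]
extend regularly to $s=0$, and $Y^0=I$, $Y^1=Y$.
Since $s\p_sY^s=[I,Y^s]$, we have $\p_sY^s+[Z^s,Y^s]=0$.
Hence the flow of~$Z^s$ from $s=0$ to $s=1$ maps~$I$ to~$Y$.
The $t$- and $y$-components of~$Z^s$ are $O_1$ and~$O_2$, so this flow is defined near the whole graph of~$\gamma$ and is adapted.

The characteristic of~$I$ is~$y$, and $\ell y$ has the expansion $\sum_k(1-k)F_{(k)}$.
Together with the three facts above, this proves~(i).
If $\ell y=0$, then the right-hand side of the system is homogeneous of degree one in the~$y^b_j$ and smooth at the origin, and hence it is linear.
Conversely, let $(T,X)$ linearize the system at~$z$ and map~$\gamma_z$ to~$\tilde\gamma$.
Then $\big(X^a-\tilde\gamma^a(T)\big)\p_{X^a}$ is an Euler-like symmetry.
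\end{proof}

\section{Determining equations for variational systems}\label{sec:Variational}

We keep the solution~$\gamma$ fixed and denote by~$\D_0$ and~$\ell_0$ the operators~$\D$ and~$\ell$ of the variational system.
Let $\mathcal P_k$ be the space of $n$-tuples of homogeneous polynomials of degree~$k$ in the~$y^a_j$, $j<r_a$, with coefficients depending on $t\in\mathcal I$.
Let $\mathcal Q_k\subset\mathcal P_k$ consist of the characteristics $\eta-\xi y_1$, where $\eta(t,y)$ and $\xi(t,y)$ are of degrees~$k$ and $k-1$ in~$y$.
The operator~$\ell_0$ preserves~$\mathcal P_k$.

\begin{lemma}\label{lem:LeftInverse}
If $k>m$, then the map $\ell_0\colon\mathcal Q_k\to\mathcal P_k$ is injective.
Moreover, it has a left inverse~$\rho$ that is a linear differential operator in~$t$
whose coefficients are differential polynomials in~$F$ evaluated on~$\gamma$.
\end{lemma}

\begin{proof}
Let $A^a_b$ be the coefficient of~$y^b_{r_a}$ in~$F^a_{(1)}$, which can be nonzero only if $r_b>r_a$.
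The substitution $y^a-A^a_by^b\to y^a$ is unipotent, and it removes these terms.
We can therefore assume that $F^a_{(1)}$ involves only derivatives of orders less than~$r_a$.

Assign the weight~$j$ to~$y^a_j$. The derivation
\[
\Sh:=\sum_{j<r_a-1}y^a_{j+1}\p_{y^a_j}
\]
raises weights by one, and $\D_0-\Sh$ does not raise them.
Consequently, for $Q=\eta-\xi y_1$, the component $(\ell_0Q)^a$ has weight at most $r_a+1$, and its part of this weight is $-\Sh^{r_a}(\xi y^a_1)$.
If $\xi=0$, then it has weight at most~$r_a$, and its part of this weight is $\Sh^{r_a}\eta^a$.

We use the following observation for a polynomial~$G$ with constant coefficients:
\begin{itemize}
\item[$(*)$]
if $\Sh^iG=0$, then substituting polynomials $y^b(s)$ of degrees less than~$r_b$ and their derivatives into~$G$ gives a polynomial in~$s$ of degree less than~$i$.
\end{itemize}
The substitution $y=s^{r_1-1}e$ with $e\in\mathbb F^n$ turns $\xi y^1_1$ and~$\eta^a$ into
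\[
(r_1-1)\,\xi(e)\,e^1s^{k(r_1-1)-1}\quad\mbox{and}\quad\eta^a(e)\,s^{k(r_1-1)}.
\]
The inequality $k>m$ gives $k(r_1-1)\geqslant r_n$.
It also gives $(k-1)(r_1-1)\geqslant2$, that is, $k(r_1-1)-1\geqslant r_1$.
By~$(*)$, the maps $\xi\mapsto\Sh^{r_1}(\xi y^1_1)$ and $\eta^a\mapsto\Sh^{r_a}\eta^a$ are injective.
They have constant coefficients and hence constant left inverses.
The first left inverse recovers~$\xi$ from~$\ell_0Q$.
The others then recover~$\eta$ from $\ell_0\eta=\ell_0Q+\ell_0(\xi y_1)$.
\end{proof}

For a solution~$v$ of the variational system, put $\p_v:=v^a_j(t)\p_{y^a_j}$.
These operators commute with each other, with~$\D_0$ and with~$\ell_0$, and they map $\mathcal Q_k$ to~$\mathcal Q_{k-1}$.
The next lemma is the vanishing of a Spencer cohomology group.

\begin{lemma}\label{lem:Spencer}
Let $P\in\mathcal P_k$ with $k\geqslant m+3$.
If $\p_vP\in\ell_0\mathcal Q_{k-1}$ for each solution~$v$ of the variational system, then $P\in\ell_0\mathcal Q_k$.
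\end{lemma}

\begin{proof}
Choose a basis $(v_{[i]})$ of solutions, and define coordinates~$u^i$, linear in the~$y^a_j$, by $y^a_j=u^iv^a_{[i]j}(t)$.
Then $\p_{v_{[i]}}=\p_{u^i}$.
By assumption, $\p_{u^i}P=\ell_0Q_{[i]}$ with $Q_{[i]}\in\mathcal Q_{k-1}$.
The differences $\p_{u^j}Q_{[i]}-\p_{u^i}Q_{[j]}$ belong to $\mathcal Q_{k-2}\cap\ker\ell_0$, which is zero by Lemma~\ref{lem:LeftInverse}.
Hence $Q:=k^{-1}u^iQ_{[i]}\in\mathcal P_k$ satisfies $\p_{u^i}Q=Q_{[i]}$.

The expression $P-\ell_0Q$ and the left-hand sides of~\eqref{eq:Char} are now homogeneous polynomials of positive degrees that are annihilated by all~$\p_{u^i}$.
Therefore they vanish, which means that $Q\in\mathcal Q_k$ and $P=\ell_0Q$.
\end{proof}

\section{General criterion of linearizability}\label{sec:General}

Put $\nu:=m+2$. By Lemma~\ref{lem:Euler}, linearizability up to degree~$\nu$ along~$\gamma$ is the solvability of
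\[
\ell(y+Q_2+\dots+Q_\nu)=O_{\nu+1},\qquad Q_k\in\mathcal Q_k.
\]
Collecting the coefficients of the monomials in the~$y^a_j$, we obtain an inhomogeneous linear system of ordinary differential equations
for the tuple~$q$ of coefficients of $Q_2$, \dots,~$Q_\nu$.
Its coefficients are the values on~$\gamma$ of differential polynomials in~$F$ that do not depend on~$\gamma$.
It is thus the restriction to~$\gamma$ of an \emph{auxiliary system} on~$\Omega$,
\begin{gather}\label{eq:Aux}
\sum_iM_i\,\D^iq=g,
\end{gather}
where the entries of the matrices~$M_i$ and of the column~$g$ are differential polynomials in~$F$.

The system~\eqref{eq:Aux} involves only one derivation, so its compatibility can be examined by Gaussian elimination.
Applying the Euclidean algorithm for differential operators to the columns in turn,
we bring the operator matrix to echelon form with monic pivots by invertible row operations.
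Each leading coefficient that is encountered either vanishes identically or is nowhere zero on a smaller open set.
Hence every nonempty open set contains a nonempty open subset on which the elimination can be completed.
The zero rows give \emph{compatibility conditions} $h_1=\dots=h_l=0$, where the~$h_i$ are rational functions of differential polynomials in~$F$.
If these conditions hold, the remaining rows are solved locally by successive integrations along~$\D$.

\begin{theorem}\label{thm:General}
The following are equivalent for a system of the form~\eqref{eq:System}:

(i) The system is linearizable.

(ii) It is linearizable up to degree $m+2$ at each point of an open dense subset of~$\Omega$.

(iii) The auxiliary system~\eqref{eq:Aux} has a solution near each point of a dense subset of~$\Omega$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:Euler} shows that (i) implies~(ii).
Row operations can be restricted to integral curves of~$\D$.
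Therefore, (ii) forces the~$h_i$ to vanish on each open set where the elimination has been completed, and (iii) follows.

Assume~(iii).
Every nonempty open subset of~$\Omega$ contains a set on which~\eqref{eq:Aux} has a solution
and which is filled by solutions $\gamma_u(t)$, $t\in\mathcal I$, where $u$ runs through an open set~$U$ of Cauchy data at some $t_0\in\mathcal I$.
It suffices to find one point of linearizability in this set.
The solution of~\eqref{eq:Aux} provides vector fields~$Y_u$, depending smoothly on~$u$, such that
$Y_u$ is Euler-like along~$\gamma_u$ and its characteristic satisfies $\ell Q_u=O_{\nu+1}$ along~$\gamma_u$.

\medskip\noindent{\it Step 1. For all $u_0\in U$ and $p\geqslant\nu$, the system is linearizable up to degree~$p$ along~$\gamma_{u_0}$ on the whole of~$\mathcal I$.}

For $p=\nu$, this follows from Lemma~\ref{lem:Euler}. Let $p>\nu$, and let the claim hold for $p-1$.
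After an adapted transformation, which we also apply to the fields~$Y_u$, the solution~$\gamma_{u_0}$ is $y=0$ and the right-hand side of the system is
\[
F_{(1)}+P+O_{p+1},\qquad P\in\mathcal P_p.
\]
We reparameterize the nearby solutions by their Cauchy data~$u$ at~$t_0$ in the new variables.
Let $v=v_u$ be the solution of the variational system with the same data.
Then $\gamma_u-v$ and its $t$-derivatives vanish to order~$p$ at $u=0$.

Expand $Q_u$ in a Taylor series jointly in~$u$ and the~$y^a_j$.
Since $Y_u$ is Euler-like along~$\gamma_u$, we get $Q_u=(y-v)+Q^{[2]}+Q^{[3]}+\cdots$,
where $Q^{[k]}$ is a polynomial characteristic of total degree~$k$.
The operator $\ell-\ell_0$ raises the total degree by at least $p-1$.
Up to terms of higher degree, $\ell y=(1-p)P$ and $\ell v=-\p_vP$.
Hence the part of $\ell Q_u$ of total degree~$p$ is
\begin{gather}\label{eq:DegreeP}
\ell_0Q^{[p]}+(1-p)P+\p_vP.
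\end{gather}

By Taylor's formula, $\ell Q_u$ is a combination, with smooth coefficients, of products of $\nu+1$ factors $(y-\gamma_u)^a_j$.
Replacing $\gamma_u$ by~$v$ in these factors changes only terms of total degree at least $p+\nu$.
Therefore, after the substitution $y=v+w$, the polynomial~\eqref{eq:DegreeP} has no terms of degree at most~$\nu$ in the~$w^a_j$.
For fixed~$u$, this substitution commutes with~$\ell_0$ and preserves characteristics.
The part of degree~$\nu$ in the~$w^a_j$ of the last two summands of~\eqref{eq:DegreeP} is
\[
\left(\frac{1-p}{(p-\nu)!}+\frac1{(p-\nu-1)!}\right)\p_v^{\,p-\nu}P=\frac{1-\nu}{(p-\nu)!}\,\p_v^{\,p-\nu}P.
\]
It follows that $\p_v^{\,p-\nu}P\in\ell_0\mathcal Q_\nu$ for every~$v$.
By polarization, any product of $p-\nu$ operators of the form~$\p_v$ maps~$P$ into $\ell_0\mathcal Q_\nu$.
Applying Lemma~\ref{lem:Spencer} successively for $k=\nu+1,\dots,p$, we obtain $P=\ell_0Q_p$ with $Q_p\in\mathcal Q_p$.
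Then $\ell\big(y+(p-1)Q_p\big)=O_{p+1}$, and Lemma~\ref{lem:Euler} completes the induction.

\medskip\noindent{\it Step 2. There is an exact Euler-like symmetry along some~$\gamma_{u_0}$.}

We return to the original variables and use $(t,u)$ as coordinates on~$\Omega$.
Then $\D=\p_t$, and the general solution of the equation $\ell Q=0$ is
\[
Q_Z:=Z^i(u)\,\p_{u^i}\gamma_u(t),
\]
where $Z$ is an arbitrary vector field on~$U$.
The equations~\eqref{eq:Char} for~$Q_Z$ form a family, indexed by $t\in\mathcal I$,
of linear homogeneous partial differential equations for~$Z$ of orders one and two.
For $k>m$, let $\mathcal R_k(u)$ be the space of $k$-jets of~$Z$ at~$u$ that satisfy all these equations and their prolongations up to order~$k$.
In other words, the left-hand side of each equation of order~$i$ has to be $O_{k+1-i}$ along~$\gamma_u$.

The projection $\mathcal R_{k+1}(u)\to\mathcal R_k(u)$ is injective.
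Indeed, for a jet in its kernel, we have $Q_Z=Q_{k+1}+O_{k+2}$ along~$\gamma_u$,
where $Q_{k+1}\in\mathcal P_{k+1}$ satisfies both~\eqref{eq:Char} and $\ell_0Q_{k+1}=0$.
Lemma~\ref{lem:LeftInverse} gives $Q_{k+1}=0$, and so the jet is zero.

Each space $\mathcal R_k(u)$ contains a jet for which $Q_Z=y+O_2$ along~$\gamma_u$.
Indeed, Step~1 and Lemma~\ref{lem:Euler} give a characteristic $Q=y+O_2$ with $\ell Q=O_{k+1}$ on~$\mathcal I$.
Choose~$Z$ such that $Q_Z$ and~$Q$ have the same Cauchy data at $t=t_0$.
Their difference solves a normal linear system of ordinary differential equations with zero Cauchy data and with right-hand side~$O_{k+1}$.
Thus $Q_Z=Q+O_{k+1}$, and the $k$-jet of~$Z$ has the required properties.

Now choose $k>m$ and $u_0\in U$ for which $\dim\mathcal R_k(u_0)$ is least.
The dimension of $\mathcal R_k(u)$ is upper semicontinuous in~$u$ and nonincreasing in~$k$.
Hence, near~$u_0$, the spaces $\mathcal R_k$, $\mathcal R_{k+1}$ and~$\mathcal R_{k+2}$ form vector bundles, and the projections between them are isomorphisms.
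The isomorphism $\mathcal R_k\simeq\mathcal R_{k+1}$ expresses the derivatives of~$Z$ of order $k+1$ in terms of lower-order ones
and thus defines a linear connection on~$\mathcal R_k$.
Since each element of~$\mathcal R_{k+1}$ lifts to~$\mathcal R_{k+2}$, the cross derivatives of these expressions agree, i.e., the connection is flat.
By the Frobenius theorem, every element of $\mathcal R_k(u_0)$ is the jet of a local solution~$Z$.
In particular, there is a solution with $Q_Z=y+O_2$ along~$\gamma_{u_0}$.
This $Q_Z$ is the characteristic of an Euler-like symmetry, and Lemma~\ref{lem:Euler}(ii) applies.
\end{proof}

\begin{corollary}
An analytic system with connected domain is linearizable once it is linearizable at one point.
If $F$ is rational over~$\mathbb Q$, then the elimination in~\eqref{eq:Aux} is an algorithm deciding linearizability.
\end{corollary}

\begin{proof}
The elimination can be performed over the field of fractions of analytic functions on~$\Omega$ or, respectively, over the field of rational functions.
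The resulting functions~$h_i$ vanish identically if they vanish on a nonempty open set.
\end{proof}

\begin{remark}\label{rem:Sharp}
The degree $m+2$ cannot be lowered for any orders with $r_1=2<r_n$.
Put $R:=r_n$, so that $m+2=R+1$, and consider the system
\[
x^a_{r_a}=0,\quad a<n,\qquad x^n_R=(x^1_1)^{R+1}.
\]
Its expansion about any solution is a polynomial in~$y^1_1$ with constant coefficients.
Since $\D^R\big(t^{R-j}(y^1)^j\big)=R!\,(y^1_1)^j$, the terms of degrees $2,\dots,R$ are removed by a change of~$y^n$.
An Euler-like symmetry would then give $F_{(R+1)}=\ell_0Q$ with $Q\in\mathcal Q_{R+1}$.
As in the proof of Lemma~\ref{lem:LeftInverse}, the first component of this equation implies $\xi=0$.
Then $(\ell_0Q)^n$ has weight at most~$R$, whereas $(y^1_1)^{R+1}$ has weight $R+1$.
Hence the system is nowhere linearizable.
\end{remark}

\section{Explicit test for higher-order systems}\label{sec:Higher}

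In this section, $r_1\geqslant3$ and $r_n\leqslant2r_1-2$, which is equivalent to $m=1$.
Lemma~\ref{lem:LeftInverse} then applies already to $k=2$.
We define differential polynomials $\lambda_b$ and $\Gamma^a_{bc}=\Gamma^a_{cb}$ in~$F$ by
\[
\rho F_{(2)}=\lambda(y)y_1-\tfrac12\Gamma(y,y),\qquad \lambda(y):=\lambda_by^b,\quad \Gamma(y,y)^a:=\Gamma^a_{bc}y^by^c.
\]

If all the orders are equal to~$r$, the left inverse~$\rho$ can be written in closed form.
Let $A:=\p F/\p x_{r-1}$.
The part of weight $r+1$ of $\ell_0\big(\lambda(y)y_1-\frac12\Gamma(y,y)\big)$ is $\sum_{i=2}^{r-1}\binom ri\lambda(y_i)y_{r+1-i}$.
Its part that is bilinear in~$y_1$ and~$y_{r-1}$ is
\[
(\lambda A+r\D\lambda)(y_{r-1})y_1+r(r-1)(\D\lambda)(y_1)y_{r-1}+\lambda(y_1)Ay_{r-1}-\lambda(y_{r-1})Ay_1-r\Gamma(y_1,y_{r-1}).
\]
Taking a trace in the first expression and equating the two arguments in the second, we see that one can choose
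\begin{gather}\label{eq:LambdaGamma}
\begin{split}
&\lambda_b=\frac2{r(nr-n+2)}\,\frac{\p^2F^a}{\p x^a_{r-1}\p x^b_2},\\
&\Gamma(y,y)=\frac1r\left((\lambda A+r^2\D\lambda)(y)\,y-\frac{\p^2F}{\p x^b_1\p x^c_{r-1}}y^by^c\right).
\end{split}
\end{gather}

We introduce the following one-forms on~$\Omega$:
\begin{gather}\label{eq:Forms}
\theta^a=\dd x^a-x^a_1\dd t,\quad \theta^a_1=\dd x^a_1-x^a_2\dd t,\quad
\tau=\dd t+\lambda_b\theta^b,\quad \omega^a_b=\Gamma^a_{bc}\theta^c-\lambda_b\theta^a_1.
\end{gather}

\begin{theorem}\label{thm:Higher}
Let $r_1\geqslant3$ and $r_n\leqslant2r_1-2$.
A system~\eqref{eq:System} is linearizable at a point $z\in\Omega$ if and only if, near~$z$,
\begin{gather}\label{eq:Test}
\ell_0\big(\lambda(y)y_1-\tfrac12\Gamma(y,y)\big)=F_{(2)},\qquad
\tau\wedge\dd\tau=0,\qquad
\tau\wedge(\dd\omega^a_b+\omega^a_c\wedge\omega^c_b)=0.
\end{gather}
The first identity is required along every solution.
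Its coefficients, as well as those of the other two, are differential polynomials in~$F$.
\end{theorem}

\begin{proof}
We first attach objects $\lambda$, $\Gamma$, $\tau$ and~$\omega$ to an arbitrary point transformation $(T,X)$ with $\D T\ne0$.
The sign~$\equiv$ denotes congruence modulo~$\tau$.
Put $\tau:=\dd T/\D T$, which has the form~\eqref{eq:Forms} with $\lambda_b=T_{x^b}/\D T$.
Then $\dd X=J\theta+(\D X)\tau$ for an invertible matrix $J=J(t,x,x_1)$.
Let $\omega$ be the combination of the forms $\theta^a$ and~$\theta^a_1$ such that $\omega\equiv J^{-1}\dd J$.
From $\dd(J\theta)\equiv0$ and
\begin{gather}\label{eq:dTheta}
\dd\theta^a=\dd t\wedge\theta^a_1\equiv\lambda_b\theta^a_1\wedge\theta^b
\end{gather}
we get $(\omega^a_b+\lambda_b\theta^a_1)\wedge\theta^b\equiv0$.
By Cartan's lemma, $\omega$ has the form~\eqref{eq:Forms} with symmetric~$\Gamma$.
These~$\tau$ and~$\omega$ satisfy the last two identities in~\eqref{eq:Test} by construction.

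Let $\gamma$ be any solution, and let $\tilde\gamma$ be its image.
The Euler-like field $Y_\gamma:=\big(X^a-\tilde\gamma^a(T)\big)\p_{X^a}$ has the characteristic $Q=J^{-1}\big(X-\tilde\gamma(T)\big)$.
Therefore,
\[
\dd Q=\theta-\omega Q+(\D Q)\tau,
\]
where the coefficient of~$\tau$ is found by evaluating both sides on~$\D$.
Since $Q=y+O_2$ and $\D Q=y_1+O_2$, for constant~$t$ this reads
$\dd Q=\dd y-\Gamma(y,\dd y)+\lambda(y)\dd y_1+\lambda(\dd y)y_1+O_2$.
Hence $Q=y+\lambda(y)y_1-\frac12\Gamma(y,y)+O_3$ with $\lambda$ and~$\Gamma$ evaluated on~$\gamma$, and
\begin{gather}\label{eq:QuadraticPart}
\ell Q=\ell_0\big(\lambda(y)y_1-\tfrac12\Gamma(y,y)\big)-F_{(2)}+O_3.
\end{gather}

Suppose that $(T,X)$ linearizes the system.
Then $\ell Q=0$ for every~$\gamma$, so the objects attached to $(T,X)$ also satisfy the first identity in~\eqref{eq:Test}.
Applying~$\rho$ to this identity, we see that they coincide with the objects defined by~$F$. This proves necessity.

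Conversely, let~\eqref{eq:Test} hold for the objects defined by~$F$.
The equation $\tau=0$ defines a foliation transversal to~$\gamma_z$, and $\omega$ is flat on its leaves.
We can thus solve
\[
\dd T\equiv0,\quad \dd J\equiv J\omega,\qquad T=t,\quad J=E\quad\mbox{on}\quad\gamma_z.
\]
In view of~\eqref{eq:dTheta} and the symmetry of~$\Gamma$, the forms $J\theta$ are closed on the leaves.
Hence we can also solve $\dd X\equiv J\theta$ with $X=0$ on~$\gamma_z$.
The differentials of~$T$ and~$X$ are combinations of~$\dd t$ and the~$\dd x^a$, so $T$ and~$X$ depend only on $(t,x)$.
The initial conditions show that $(T,X)$ is a transformation adapted to~$\gamma_z$.
The objects attached to it are the given ones.

By~\eqref{eq:QuadraticPart}, the field~$Y_\gamma$ satisfies $\ell Q=O_3$ for every solution~$\gamma$ close to~$\gamma_z$.
In the variables $(T,X)$, this means that the expansion of the system about each solution has no quadratic terms.
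All second derivatives of the new right-hand side with respect to the~$X^b_j$ therefore vanish, i.e., the new system is linear.
\end{proof}

\begin{remark}
For the equation of circles, $x_3=3x_1x_2^2/(1+x_1^2)$, the formula~\eqref{eq:LambdaGamma} gives $\lambda=x_1/(1+x_1^2)$.
The form~$\tau$ is proportional to the contact form $\dd t+x_1\dd x$, so the equation is nowhere linearizable.
On the other hand, a M\"obius transformation maps any solution to $x=0$, and the expansion about this solution has no quadratic terms.
Thus the degree $m+2=3$ in Theorem~\ref{thm:General} cannot be lowered here either.
\end{remark}

\section{Explicit test for second-order systems}\label{sec:Second}

Now let $r_1=\dots=r_n=2$ and $n\geqslant2$.
Put $x^0:=t$, and let $i$, $j$, $k$, $l$ run from~0 to~$n$.
The unparameterized geodesics of a torsion-free connection~$\nabla$ with Christoffel symbols $\Pi^k_{ij}(t,x)$ satisfy
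\begin{gather}\label{eq:Geodesic}
x^a_{tt}=\big(x^a_t\,\Pi^0_{ij}-\Pi^a_{ij}\big)x^i_tx^j_t.
\end{gather}
The class of such systems is closed under point transformations and contains all linear systems.
Hence only systems of the form~\eqref{eq:Geodesic} can be linearizable.

We recall the classical facts on these systems, see, e.g.,~\cite{Eas}.
Two connections give the same system if and only if
\begin{gather}\label{eq:ProjChange}
\hat\nabla_uv=\nabla_uv+\Upsilon(u)v+\Upsilon(v)u
\end{gather}
for a one-form~$\Upsilon$.
Let $\mathsf R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $\mathrm{Ric}(v,w)=\mathop{\rm tr}\big(u\mapsto\mathsf R(u,v)w\big)$.
The projective Schouten tensor~$\mathsf P$ and Weyl tensor~$\mathsf W$ are defined by
\begin{gather}
\mathsf P(v,w)=\frac{(n+1)\mathrm{Ric}(v,w)+\mathrm{Ric}(w,v)}{n(n+2)},\nonumber\\
\mathsf R(u,v)w=\mathsf W(u,v)w+\mathsf P(v,w)u-\mathsf P(u,w)v-\big(\mathsf P(u,v)-\mathsf P(v,u)\big)w.\label{eq:Weyl}
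\end{gather}
The tensor~$\mathsf W$ is totally trace-free, satisfies the first Bianchi identity and is invariant under~\eqref{eq:ProjChange}, whereas
\[
\hat{\mathsf P}(u,v)=\mathsf P(u,v)-(\nabla_u\Upsilon)(v)+\Upsilon(u)\Upsilon(v).
\]
By Weyl's theorem, $\mathsf W$ vanishes identically if and only if the system is locally equivalent to $x_{tt}=0$.

\begin{theorem}\label{thm:Second}
A system of $n\geqslant2$ second-order equations is linearizable if and only if
it is locally of the form~\eqref{eq:Geodesic} and the following conditions hold on the set where $\mathsf W\ne0$.

(a) The distribution $\mathcal H:=\{w\mid\mathsf W(\cdot,\cdot)w=0\}$ has codimension one. Locally write $\mathcal H=\ker\alpha$.

(b) $(\nabla_u\alpha)(w)=0$ for all $u,w\in\mathcal H$.

(c) For the connection~\eqref{eq:ProjChange} with $\Upsilon=\nabla_e\alpha$, where $e$ is a vector field with $\alpha(e)=1$,
\[
\hat{\mathsf P}(\cdot,w)=0\quad\mbox{and}\quad\hat\nabla_w\mathsf W=0\quad\mbox{for all}\quad w\in\mathcal H.
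\]

These conditions do not depend on the choice of~$\nabla$, $\alpha$ and~$e$.
If they hold, then the system is linearizable at every $z\in\Omega$ at which $\mathsf W\ne0$ and $\gamma_z$ is transversal to~$\mathcal H$.
\end{theorem}

The distribution~$\mathcal H$ is the Weyl nullity studied by Gover and Matveev~\cite{GM}.
The conditions of the theorem are a projective counterpart of the familiar curvature characterization of plane waves in Lorentzian geometry.

\begin{proof}
{\it Independence of choices.}
Under~(a), we have $\mathsf W(u,v)s=\alpha(s)\Phi(u,v)$ for a vector-valued two-form~$\Phi$.
The Bianchi identity and the vanishing of the trace with respect to~$s$ give
\begin{gather}\label{eq:Phi}
\Phi(u,v)=0\quad\mbox{for}\quad u,v\in\mathcal H,\qquad \alpha\circ\Phi=0.
\end{gather}
For $w\in\mathcal H$ and any change~\eqref{eq:ProjChange},
\[
(\hat\nabla_u\alpha)(w)=(\nabla_u\alpha)(w)-\Upsilon(w)\alpha(u).
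\]
Hence (b) says precisely that $\mathcal H$ is parallel for some connection defining the system, and the connection in~(c) is one of them.
Any two such connections differ by a change with $\Upsilon=f\alpha$.
This change does not affect $\hat{\mathsf P}(\cdot,w)$ for $w\in\mathcal H$.
It adds to~$\hat\nabla_w$ the action of the endomorphism $v\mapsto f\alpha(v)w$.
By~\eqref{eq:Phi}, this action maps~$\mathsf W$ to the tensor with the values
\[
-f\alpha(s)\big(\alpha(u)\Phi(w,v)+\alpha(v)\Phi(u,w)\big),
\]
which are zero since $\Phi(w,v)=\alpha(v)\Phi(w,e)$.
Thus (c) can be checked for any connection defining the system for which $\mathcal H$ is parallel.

\medskip\noindent{\it Systems $x_{tt}=f(t,x)$.}
Here we can take $\Pi^a_{00}=-f^a$ as the only nonzero symbols.
The fields~$\p_{x^a}$ are parallel, $\mathsf P$ is a multiple of $\dd t\otimes\dd t$,
and, up to skew-symmetry, the only possibly nonzero values of~$\mathsf W$ on coordinate fields are
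\[
\mathsf W(\p_{x^b},\p_t)\p_t=-V^a_b\p_{x^a},\qquad V^a_b:=f^a_{x^b}-\tfrac1n\delta^a_bf^c_{x^c}.
\]
Where $V\ne0$, the conditions (a), (b) and the first condition in~(c) hold with $\alpha=\dd t$.
The second condition in~(c) means that $V$ does not depend on~$x$, i.e., $f^a_{x^bx^c}=\delta^a_b\mu_c$ for some functions~$\mu_c$.
For $n\geqslant2$, the symmetry in~$b$ and~$c$ forces $\mu=0$.
So this condition holds if and only if $f$ is affine in~$x$.

Each linear system is reduced to the form $x_{tt}=f(t,x)$ by a linear change of~$x$, see, e.g., \cite[Section~2]{BLP}.
Therefore, for a linearizable system, the conditions (a)--(c) hold on an open dense subset of the set $\{\mathsf W\ne0\}$.
They extend to the whole of this set by continuity.

\medskip\noindent{\it Sufficiency.}
Let (a)--(c) hold near a point where $\mathsf W\ne0$.
Being parallel for a torsion-free connection, $\mathcal H$ is integrable, and we can take $\alpha=\dd T$.
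The tensor $\hat\nabla\dd T$ is symmetric and vanishes when one of its arguments is in~$\mathcal H$, so it is equal to $h\,\dd T\otimes\dd T$.
After the further change with $\Upsilon=\frac12h\,\dd T$, we have $\hat\nabla\dd T=0$.

Then $\dd T$ annihilates the values of~$\hat{\mathsf R}$ and, by~\eqref{eq:Phi}, those of~$\mathsf W$.
Applying it to the expression~\eqref{eq:Weyl} for $\hat{\mathsf R}(e,w)e$ with $w\in\mathcal H$, we obtain $2\hat{\mathsf P}(w,e)=\hat{\mathsf P}(e,w)$.
In view of~(c), both sides vanish, and $\hat{\mathsf P}$ is a multiple of $\dd T\otimes\dd T$.
Now~\eqref{eq:Weyl} gives $\hat{\mathsf R}(\cdot,\cdot)w=0$ for $w\in\mathcal H$.

Hence $\mathcal H$ has a local parallel frame. Its elements commute since the torsion is zero.
There are thus coordinates $(T,X)$ in which this frame consists of the fields~$\p_{X^a}$.
As the~$\p_{X^a}$ and~$\dd T$ are parallel, only the symbols $\hat\Pi^a_{00}$ can be nonzero, and the system takes the form $X_{TT}=f(T,X)$.
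By the previous part of the proof, it is linear.
The requirement $\D T(z)\ne0$ is the transversality of~$\gamma_z$ to~$\mathcal H$.

Finally, Weyl's theorem applies in the interior of the set $\{\mathsf W=0\}$.
The points covered by these two cases form a dense subset of~$\Omega$.
\end{proof}

\begin{corollary}\label{cor:SecondPoly}
For each $n\geqslant2$, the linearizability of a system of $n$ second-order equations
is equivalent to the identical vanishing of finitely many differential polynomials in~$F$.
\end{corollary}

\begin{proof}
The form~\eqref{eq:Geodesic} means that the fourth derivatives of~$F$ with respect to~$x_t$ and the trace-free part of the third ones vanish.
Under the normalization $\Pi^0_{0i}=0$, the Christoffel symbols are differential polynomials in~$F$.
Fix a component $\mu=\dd x^k\big(\mathsf W(\p_i,\p_j)\p_l\big)$, where $\p_i:=\p_{x^i}$.
On the set $\{\mu\ne0\}$, take $\alpha=\dd x^k\circ\mathsf W(\p_i,\p_j)$ and $e=\mu^{-1}\p_l$.
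The fields $\p_{l'}-\alpha(\p_{l'})e$, $l'=0,\dots,n$, span $\ker\alpha$, and (a) says that they belong to~$\mathcal H$.
Thus (a)--(c) become identities whose only denominators are powers of~$\mu$.
After multiplication by a sufficiently high power of~$\mu$, they are polynomial and hold automatically where $\mu=0$.
It remains to collect these identities over all components of~$\mathsf W$.
\end{proof}

As an application, we extend Beltrami's theorem from straight lines to solutions of arbitrary linear systems.

\begin{corollary}
The system for the unparameterized geodesics of a pseudo-Riemannian metric~$g$ in dimension at least three
is linearizable if and only if $g$ has locally constant curvature.
\end{corollary}

\begin{proof}
Constant curvature implies $\mathsf W=0$.
Conversely, for a linearizable system, the codimension of~$\mathcal H$ is at most one at each point.
The tensor~$\mathsf P$ is symmetric, and for $w\in\mathcal H$
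\[
0=g\big(\mathsf R(u,v)w,w\big)=\mathsf P(v,w)g(u,w)-\mathsf P(u,w)g(v,w).
\]
Hence $\mathsf P(\cdot,w)=Kg(\cdot,w)$, where $K$ does not depend on $w\in\mathcal H$ by linearity.
The operator $w\mapsto\mathsf R(u,v)w-K\big(g(v,w)u-g(u,w)v\big)$ is skew-adjoint and of rank at most one, so it is zero.
By Schur's lemma, $K$ is locally constant.
\end{proof}

\begin{remark}
The systems $x_{tt}=f(t,x)$ show that the second condition in~(c) cannot be omitted. Neither can the first.
For a constant covector $\sigma\ne0$ and a nowhere vanishing traceless matrix~$V(t)$, consider the vector analogue of the modified Emden equation,
\[
x_{tt}+\sigma(x)x_t+2\sigma(x_t)x+\sigma(x)^2x=V(t)x.
\]
Take $\Pi^a_{0b}=\frac12\sigma(x)\delta^a_b+x^a\sigma_b$ and $\Pi^a_{00}=\sigma(x)^2x^a-V^a_bx^b$, the other symbols being zero.
Then $\mathsf W$ is the same as for the system $x_{tt}=V(t)x$, and $\nabla\dd t=0$, $\nabla_{\p_{x^b}}\mathsf W=0$.
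However, $\mathsf P(\p_t,\p_{x^b})=\sigma_b$, so the system is not linearizable.
\end{remark}

\section{Nonlinearizable limits of linearizable systems}\label{sec:Limits}

In the remaining range of orders, the elementary system has the nonlinear symmetry $(x^1)^2\p_{x^n}$.
We use it to construct a family whose linearizing transformations have no limit.
Put $r:=r_1$ and $R:=r_n$.

\begin{proposition}\label{pro:Limit}
Let $R\geqslant2r-1$ and $\varepsilon\in\mathbb F$. The system
\[
x^a_{r_a}=0,\quad a<n,\qquad x^n_R=\varepsilon x^n+(x^1)^2
\]
is linearizable if and only if $\varepsilon\ne0$.
\end{proposition}

\begin{proof}
On solutions, $(x^1)^2$ is a polynomial in~$t$ of degree at most $2r-2<R$.
Hence, for $\varepsilon\ne0$, the variable $\tilde x^n=x^n+\varepsilon^{-1}(x^1)^2$ satisfies $\tilde x^n_R=\varepsilon\tilde x^n$.

Let $\varepsilon=0$, and suppose that the system is linearizable at a point~$z$ with $x^1\ne0$.
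By Lemma~\ref{lem:Euler}, $\ell_0Q=F_{(2)}$ along an arc of~$\gamma_z$ for some $Q=\eta-\xi y_1\in\mathcal Q_2$.
Set $y^2=\dots=y^{n-1}=0$, and from now on write $y$ for~$y^1$ and $w$ for~$y^n$.
With $g:=2\gamma^1_z\ne0$, the variational system is $y_r=0$, $w_R=gy$, and
\begin{gather}\label{eq:Limit}
\D_0^{\,r}Q^1=0,\qquad \D_0^RQ^n=gQ^1+y^2.
\end{gather}
All the coefficients below are functions of~$t$.

We apply observation~$(*)$ from the proof of Lemma~\ref{lem:LeftInverse} to the first equation, with $y=s^{r-1}$ and $w=s^{R-1}$.
Its part of weight $r+1$ shows that $\xi=\beta y$, where $\beta=0$ unless $r=2$.
Its terms of weight~$r$ that contain the~$w_j$ then show that $\eta^1$ does not involve~$w$. Thus
\[
Q^1=by^2-\beta yy_1,\qquad Q^n=fy^2+y(cw-\beta w_1)+hw^2.
\]
If $\beta$ vanishes identically, then $(*)$ also gives $b=0$.

Let $p$ be any polynomial in~$t$ of degree less than~$R$.
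Evaluating the second equation in~\eqref{eq:Limit} on the solution $(y,w)=(0,p)$, we get $\p_t^R(hp^2)=0$.
The choices $p=1$ and $p=t^{R-1}$ imply $h=0$.
Comparing the values of this equation on solutions $(y,w)$ and $(y,w+p)$ with $y=1$ and $y=t$,
we find that $cp-\beta p_t$ is a polynomial of degree less than $R-1$.
The operator $\p_t^{R-1}\circ(c-\beta\p_t)+\beta\p_t^R$ has order less than~$R$ and annihilates every~$p$, so it is zero.
Hence $\D_0^{R-1}(cw-\beta w_1)=-\beta gy$, and $c=0$ if $r>2$.
In all cases, the second equation in~\eqref{eq:Limit} reduces to
\[
\sum_{i=0}^{2r-2}\binom Ri\big(\p_t^{R-i}f\big)\D_0^i(y^2)=R\beta g\,yy_1+\big(1+gb+(\beta g)_t\big)y^2.
\]
The polynomial $\D_0^i(y^2)$ is nonzero and has weight~$i$.
The part of weight $2r-2\geqslant2$ gives $\p_t^{R-2r+2}f=0$, and then the entire left-hand side vanishes.
It follows that $\beta=0$, hence $b=0$, and we arrive at the contradiction $y^2=0$.
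\end{proof}

\section{Conclusion}\label{sec:Conclusion}

We have shown that linearizable systems can be recognized without classifying linear ones.
The only linear model that has to be considered is the variational system,
and the only property of it that matters is the bound of Lemma~\ref{lem:LeftInverse}, which does not depend on its coefficients.
Theorem~\ref{thm:General} solves the linearization problem for all systems of the form~\eqref{eq:System}.
The other results determine exactly when the solution can be put in the form that Lie gave for one second-order equation.

\begin{theorem}\label{thm:Dichotomy}
For fixed orders $2\leqslant r_1\leqslant\dots\leqslant r_n$, the following are equivalent:

(i) $r_n\leqslant2r_1-2$.

(ii) There is a finite set of differential polynomials in~$F$ whose identical vanishing is equivalent to the linearizability of~\eqref{eq:System}.

(iii) There is a family of continuous functions of finite-order jets of~$F$ with the same property.
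\end{theorem}

\begin{proof}
Item~(i) implies~(ii) by Theorem~\ref{thm:Higher} if $r_1\geqslant3$, and by Theorem~\ref{thm:Lie} and Corollary~\ref{cor:SecondPoly} if $r_1=2$.
Clearly, (ii) implies~(iii).
Under~(iii), linearizability would pass to the limit as $\varepsilon\to0$ in the family of Proposition~\ref{pro:Limit}.
Hence (iii) fails whenever (i) does.
\end{proof}

Two questions remain open.
We have shown that the degree $m+2$ is optimal for $r_1=2<r_n$ and for single third-order equations,
but we do not know the least sufficient degree for every tuple of orders.
We have also not treated systems containing first-order equations.
Their symmetry algebras may be infinite-dimensional, so Lemma~\ref{lem:LeftInverse} does not extend to them in general.

\end{document}
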